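\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,times}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}[1]{\ensuremath{\mathcal{R}#1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\IM}{\mathrm{IM}_\sigma}
\newcommand{\FCI}{\mathcal{P}_{\mathtt{FCI}}}
\newcommand{\oto}{\leftrightarrow}
\newcommand{\pd}{\rightsquigarrow}
\newcommand{\sto}{\mathrel{{\ast}\!{\to}}}
\newcommand{\ots}{\mathrel{{\leftarrow}\!{\ast}}}
\newcommand{\cto}{\mathrel{{\circ}\!{\to}}}
\newcommand{\ctc}{\mathrel{{\circ}\!{-}\!{\circ}}}
\newcommand{\cts}{\mathrel{{\circ}\!{-}\!{\ast}}}
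\newcommand{\stc}{\mathrel{{\ast}\!{-}\!{\circ}}}

\title{Soundness and Completeness of FCI in the presence of Cycles:\\
A Short Proof using Elimination Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mooij and Claassen proved that the Fast Causal Inference (FCI) algorithm remains sound
and complete when the causal graph has cycles and independences are read off by
$\sigma$-separation. Their argument is a reduction to the acyclic case, where the known
completeness proof is long. In this work, we prove their theorem from the definitions.
The main idea is to remove the nodes of the output of FCI one at a time and to resolve
all circle marks according to the order of removal. Every graph obtained in this way is
Markov equivalent to the true graph. Keeping a chosen node for as long as possible gives
a single graph that settles both arrowhead and tail completeness at that node. The only
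outside result we use is Dirac's lemma on simplicial nodes of chordal graphs.
\end{abstract}

\section{INTRODUCTION}

Constraint-based causal discovery infers features of a causal graph from conditional
independences. When latent confounders may be present, the standard method is the FCI
algorithm \citep{SMR1999,Zhang2008}, which was developed for acyclic graphs.
\citet[Theorem~1]{MC2020} showed that it needs no change when cycles are allowed and
$d$-separation is replaced by $\sigma$-separation. Its edge marks are correct, it finds
every arrowhead and every tail that the independences determine, and its output
characterizes the $\sigma$-Markov equivalence class.

Their proof transfers these properties from the acyclic setting, and most of its weight
rests on three imported results. The first is that acyclification preserves
separation \citep{FM2017}. The second is the characterization of Markov equivalence by
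colliders with order \citep{Ali2009}. The third is the acyclic completeness of FCI
\citep{Ali2005,Zhang2008}, whose hardest part concerns tails. For each edge
$x\cto y$, that proof constructs a specially constrained orientation of the $\ctc$
edges. It then reaches a graph with $x\oto y$ through a sequence of mark changes,
justified by results of \citet{ZS2005} and \citet{Tian2005}. \citet{Zhang2007} outlines
this argument, which ends at Corollary~4.3.33 of \citet{Zhang2006}, and expresses the
hope of simplifying it. Later work has extended the theory to background knowledge
\citep{Wang2022,VP2024} and to other classes of graphs \citep{YM2025,MS2026}, but we know
of no shorter proof of tail completeness.

In this work, we prove the full theorem of Mooij and Claassen without assuming any of
these three results. Colliders with order, edge-specific orientations and sequences of
mark changes do not appear. In their place we use one construction, which turns an
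\emph{elimination order} of the output of FCI into a Markov equivalent graph
(Proposition~\ref{prop:order}), and one fact about greedy elimination
(Proposition~\ref{prop:greedy}). To our knowledge, this use of elimination orders is new.
It is modelled on the sink removal of \citet{DT1992} and the use of chordality by
\citet{Meek1995}, both for graphs without confounders. A different notion of removal is
used for structure learning by \citet{Mokhtarian2024}. The supporting lemmas are known in
some form; we credit them where they occur and give each a short proof.

\section{PRELIMINARIES}

\subsection{GRAPHS AND SEPARATION}

A \emph{directed mixed graph} (DMG) $\cG$ has a finite node set $V$ and edges $\to$ and
$\oto$ between distinct nodes, possibly several per pair. We write $\an_\cG(X)$ for the
ancestors of $X$, including $X$, and $\scc(v)$ for the strongly connected component of
$v$. The symbol $\ast$ stands for any edge mark. Walks may repeat nodes, while paths may
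not.

An occurrence of an inner node on a walk is a \emph{collider} if both of its edges have
an arrowhead at it, and a \emph{non-collider} otherwise. It is \emph{blockable} if one
of the two edges is directed from it into another strongly connected component. Distinct
nodes $a,b\notin Z$ are \emph{$\sigma$-connected} given $Z$ if some path between them is
\emph{open}, i.e., has all its colliders in $\an_\cG(Z)$ and no blockable node in $Z$.
Otherwise $Z$ \emph{separates} them. These statements determine the independence model
$\IM(\cG)$, and DMGs with the same model are \emph{($\sigma$-Markov) equivalent}. In an
acyclic graph the blockable nodes are the non-colliders, and we recover $d$-separation.
A path between $a$ and $b$ is \emph{inducing} if it has no blockable node and all its
colliders lie in $\an_\cG(\{a,b\})$.

A DMG is \emph{ancestral} if it has no edge $u\sto v$ with $v\in\an(u)$. It is then
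acyclic and has at most one edge per pair. For adjacent nodes $a,c$ of such a graph,
$a\in\an(c)$ implies $a\to c$, and
\begin{equation}\label{eq:arrow}
 a\to b\sto c\quad\text{or}\quad a\sto b\to c\qquad\text{implies}\qquad a\sto c .
\end{equation}

``Non-adjacent'' always includes ``distinct''. A path $a,b,c$ is an \emph{unshielded
triple} if $a$ and $c$ are non-adjacent, and a path is \emph{uncovered} if all its
consecutive triples are unshielded. A \emph{hole} is a chordless cycle with at least four
nodes, regardless of marks. A node is \emph{simplicial} if its neighbors form a clique.
We will use Dirac's lemma \citep{Dirac1961}: \emph{a finite undirected graph without
holes is complete or has two non-adjacent simplicial nodes.}

\subsection{THE FCI ALGORITHM}

FCI works on a graph with edges $\to$, $\oto$, $\cto$ and $\ctc$. In this graph we write
\[
 u\pd v\quad\text{if $u$ and $v$ are adjacent and their edge has no arrowhead at $u$.}
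\]
A walk $v_1\pd\dots\pd v_n$ is \emph{possibly directed} (p.d.). A path
$q_0,\dots,q_k,b,c$ with $k\ge1$ is \emph{discriminating} for $b$ if $q_0,c$ are
non-adjacent and each of $q_1,\dots,q_k$ is a collider on the path and a parent of $c$.

We follow the formulation of \citet{Zhang2008}. FCI first finds a separating set
$\mathrm{Sep}(a,c)$ for each pair that has one, and joins all other pairs by $\ctc$. It
applies \R0 wherever possible, and then the other rules until none applies.
\begin{compactitem}
\item[\R0] If $a,b,c$ is unshielded and $b\notin\mathrm{Sep}(a,c)$, orient
 $a\sto b\ots c$.
\item[\R1] If $a\sto b\cts c$ is unshielded, orient $b\to c$.
\item[\R2] If $a\to b\sto c$ or $a\sto b\to c$, and $a\stc c$, orient $a\sto c$.
\item[\R3] If $a\sto b\ots c$ and $a\stc d\cts c$ are unshielded and $d\stc b$, orient
 $d\sto b$.
\item[\R4] If $q_0,\dots,q_k,b,c$ is discriminating and $b\cts c$, orient $b\to c$ if
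 $b\in\mathrm{Sep}(q_0,c)$, and $q_k\oto b\oto c$ otherwise.
\end{compactitem}
The remaining rules turn $a\cto c$ into $a\to c$ if there is:
\begin{compactitem}
\item[\R8] a path $a\to b\to c$;
\item[\R9] an uncovered p.d.\ path from $a$ to $c$ whose second node is non-adjacent to
 $c$;
\item[\R{10}] a pair of uncovered p.d.\ paths from $a$ to two parents of $c$, with
 non-adjacent second nodes.
\end{compactitem}
Rules \R5--\R7 serve for selection bias, and we will see that they never apply. The
resulting map from independence models to graphs is denoted $\FCI$.

\section{FROM CYCLIC TO ANCESTRAL GRAPHS}

\subsection{ACTIVE WALKS}

Call a walk between $a$ and $b$ \emph{active} given $Z$ if it stays inside
$\an_\cG(\{a,b\}\cup Z)$ and has no blockable node in $Z$. Call it an \emph{inducing
walk} if it stays inside $\an_\cG(\{a,b\})$ and has no blockable node. Cutting out the
stretch between two visits to a node keeps a walk active, since the merged visit is
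blockable only if one of the two was. The next lemma uses the rerouting argument of
\citet{RS2002} and \citet[Proposition~1]{MC2020}.

\begin{lemma}\label{lem:active}
Let $a\ne b$ be nodes of a DMG $\cG$.
\begin{compactenum}[(i)]
\item They are $\sigma$-connected given $Z\subseteq V\setminus\{a,b\}$ iff some walk
 between them is active given $Z$.
\item They are joined by an inducing path iff they are joined by an inducing walk iff no
 set separates them.
\end{compactenum}
\end{lemma}
\begin{proof}
Each node of a path is an ancestor of a collider or of an endpoint. So open paths are
active, and inducing paths are inducing walks.

(i) If there is an active walk, there is an active path. Take one with the fewest
colliders, and suppose it has a collider $k\notin\an_\cG(Z)$, say $k\in\an_\cG(b)$. On a
directed path from $k$ to $b$, let $t$ be the last node that lies on the section from $a$
to $k$. Follow that section to $t$, and then the directed path to $b$. The new path has
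fewer colliders, and it is active because no descendant of $k$ is in $Z$. Hence no such
$k$ exists, and the path is open.

(ii) An inducing walk is active given any $Z$. A path that is open given
$Z=\an_\cG(\{a,b\})\setminus\{a,b\}$ has all its inner nodes in $Z$, so it is inducing.
\end{proof}

\subsection{REPRESENTING A DMG BY AN ANCESTRAL GRAPH}

The following construction does in one step the work of acyclification
\citep{Spirtes1995,FM2017} and of the passage to a maximal ancestral graph
\citep{RS2002}.

\begin{definition}\label{def:M}
Number the nodes of a DMG $\cG$. Write $u<v$ if $u\in\an_\cG(v)$, and either
$v\notin\an_\cG(u)$ or $u$ has a smaller number than $v$. The graph $\cM$ joins each pair
of distinct nodes that no set separates in $\cG$, by $u\to v$ if $u<v$, and by $u\oto v$
if the two are incomparable.
\end{definition}
Since $<$ is a strict partial order, $\cM$ is ancestral. Also
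$\an_\cM(X)\subseteq\an_\cG(X)$ for all $X$.

\begin{proposition}\label{prop:M}
$\IM(\cM)=\IM(\cG)$. In particular, $\cM$ has no inducing path between non-adjacent
nodes.
\end{proposition}
\begin{proof}
Fix $a,b,Z$; we apply Lemma~\ref{lem:active}. Given an active walk in $\cM$, replace each
edge between nodes $u,w$ by an inducing walk of $\cG$, chosen inside $\scc(u)$ if
$w\in\scc(u)$. The result stays in $\an_\cG(\{a,b\}\cup Z)$, and only a junction $u$ can
be blockable. In that case the inducing walk from $u$ to some neighbor $w$ starts with
$u\to t$, where $t\notin\scc(u)$. Then $t\in\an_\cG(w)$ and $w\notin\scc(u)$, so $u<w$.
Thus $u$ was a non-collider in $\cM$, and $u\notin Z$.

Conversely, take an active walk in $\cG$, and put $W=\an_\cM(\{a,b\}\cup Z)$. Let $r(v)$
be the lowest-numbered node of $\scc(v)$. Then $r(v)\in\an_\cM(v)$, and an edge $t\to w$
of $\cG$ between different components gives $t\to r(w)$ in $\cM$. Following directed
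paths to $\{a,b\}\cup Z$, we see that $W$ contains $r(v)$ for each $v$ on the walk, and
hence also each blockable node. At each $v$, insert a closed walk through $r(v)$ inside
$\scc(v)$. Then cut at the blockable nodes and at all visits to nodes $r(v)$. Each piece
meets only the components of its two ends, so it is an inducing walk.

Thus some active walk of $\cG$ is a concatenation of inducing walks with junctions
$a=s_0,\dots,s_n=b$ in $W$. Take $n$ minimal. No piece is closed, so $s_0,\dots,s_n$ is a
walk in $\cM$. A non-collider $s_i\in Z$ on this walk would lie in
$\an_\cG(\{s_{i-1},s_{i+1}\})$ and would not be blockable in $\cG$, so its two pieces
would merge into one inducing walk. Hence the walk in $\cM$ is active.
\end{proof}

\subsection{COLLIDER WALKS}

A \emph{collider walk} is a walk whose inner nodes, if any, are all colliders. A graph
\emph{links} $a\ne b$ \emph{through} $Q$ if it has a collider walk between them with all
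inner nodes in $Q$. Links through $\emptyset$ are adjacencies. The next lemma is a form
of the criterion of \citet{Zhao2005}.

\begin{lemma}\label{lem:links}
If two ancestral graphs $\cH,\cH'$ link the same pairs through each set $Q$, they are
equivalent.
\end{lemma}
\begin{proof}
Take a path between $a$ and $b$ that is open given $Z$ in $\cH$. At each collider, insert
a detour along a shortest directed path to $Z$ and back. This gives a walk on which an
inner node is a collider iff it is in $Z$. Let $\pi$ be a shortest such walk, and $U$ its
node set. We claim that every $v\in U\setminus(\{a,b\}\cup Z)$ has an $\cH'$-child in
$U$.

Suppose that $v$ has none. It is a non-collider on $\pi$. Reversing $\pi$ if necessary,
we may assume that $\pi$ continues with $v\to c$, where $c$ is not a parent of the node
before $v$; this is possible as $\cH$ is ancestral. Go back from $v$ along $\pi$ to the
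first node $x$ that is not both a collider on $\pi$ and a parent of $c$. Let $Q$ be the
set of nodes passed on the way. The successor $q$ of $x$ on $\pi$ lies in $Q\cup\{v\}$,
so $q\to c$. If $x=c$, then $Q=\emptyset$, and deleting the detour $c\leftarrow v\to c$
shortens $\pi$ without changing the collider status of $c$. So $x\ne c$.

The nodes $x$ and $c$ are adjacent. This is clear if $x=v$. Otherwise $\cH$, and hence
$\cH'$, links $x$ and $v$ through $Q$. As $v$ has no $\cH'$-child in $U$, the graph
$\cH'$, and hence $\cH$, links $x$ and $c$ through $Q\cup\{v\}$. All nodes of this set
are parents of $c$ in $\cH$, so none can be the last collider, and the link is an edge.

In $\cH$ this edge is into $c$, by the choice of $c$ if $Q=\emptyset$, and by
\eqref{eq:arrow} otherwise. If $x\to q$, the edge is $x\to c$. If $x$ is a collider on
$\pi$, it is $x\oto c$, by the choice of $x$. So it shortens $\pi$ without changing the
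status of $x$ or $c$. This contradiction proves the claim.

As $\cH'$ is acyclic, the claim gives $U\subseteq\an_{\cH'}(\{a,b\}\cup Z)$. Cut $\pi$ at
its non-colliders, drop the closed pieces, and replace the others by collider walks of
$\cH'$ inside $U$. The result is active in $\cH'$. Lemma~\ref{lem:active} and symmetry
finish the proof.
\end{proof}

\section{THE OUTPUT OF FCI}

From now on, $\cG$ is a DMG, $\cP=\FCI(\IM(\cG))$, and $\cM$ is given by
Definition~\ref{def:M} for any numbering. Edges refer to $\cP$ unless another graph is
named.

\subsection{CORRECTNESS OF THE MARKS}

We begin with the usual check of the rules \citep{SMR1999,Zhang2008}. Call an ancestral
graph a \emph{completion} of $\cP$ if it arises by replacing each circle by a tail or an
arrowhead, without creating an unshielded collider.

\begin{lemma}\label{lem:sound}
$\cM$ is a completion of $\cP$.
\end{lemma}
\begin{proof}
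The adjacencies agree by definition.\footnote{The Possible-D-SEP search, by which
implementations find separating sets, misses no pair. For $a,b$ non-adjacent in $\cM$,
let $D$ be the set of nodes other than $a$ reached from $a$ by collider paths of $\cM$
inside $\an_\cM(\{a,b\})$. By Proposition~\ref{prop:M}, $b\notin D$. The set $D$
separates $a$ and $b$, since an open path would have its first non-collider in $D$. Each
triple on these collider paths is, in the graph being searched, either shielded or
oriented by \R0. So $D$ is among the sets that the search considers.}
Let $q_0,\dots,q_k,b,c$ be a discriminating path of $\cM$, or an unshielded triple
($k=0$). By Proposition~\ref{prop:M}, $Z=\mathrm{Sep}(q_0,c)$ separates its ends in
$\cM$. By induction each $q_i$ with $i\ge1$ lies in $Z$, as otherwise $q_0,\dots,q_i,c$
would be open. The whole path is not open either, so $b\in Z$ iff $b$ is a non-collider.
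In particular, \R0 orients exactly the unshielded colliders of $\cM$.

Now assume that all marks placed so far agree with $\cM$. Then \R1 is correct, and \R2
and \R8 are correct because $\cM$ is ancestral. In \R3, $\cM$ has $d\to a$ or $d\to c$,
and \eqref{eq:arrow} applies. In \R4, \eqref{eq:arrow} gives the arrowhead at $c$; the
test decides whether $b$ is a collider; and a non-collider $b$ has $b\to c$ or
$b\to q_k\to c$, so $b\to c$. In \R9 and \R{10}, $a$ is a parent in $\cM$ of one of the
two non-adjacent nodes named in the rule. An uncovered p.d.\ path has no collider in
$\cM$, so it is directed in $\cM$ if its first edge is out of $a$. Hence
$a\in\an_\cM(c)$.
\end{proof}

Since $\cM$ is acyclic, each cycle of adjacencies has a collider in $\cM$. Therefore
\begin{equation}\label{eq:nohole}
 \text{no cycle of $\ctc$ edges has all its consecutive triples unshielded.}
\end{equation}
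This holds as soon as \R0 is finished. Rule \R5 needs such a cycle, and \R6 and \R7 need
an edge with a tail but no arrowhead, so none of the three ever applies.

Lemma~\ref{lem:sound} and the fact that no rule applies to $\cP$ have three immediate
consequences.
\begin{compactitem}
\item[(P1)] Implication \eqref{eq:arrow} holds in $\cP$, by \R2.
\item[(P2)] If $a\sto b\ots c$ is unshielded, $d$ is adjacent to all three nodes, and
 $a,d,c$ is not a collider, then $d\sto b$. Indeed, by \R1 we have $a\stc d\cts c$,
 $d\to a$ or $d\to c$, so \R3 or (P1) applies.
\item[(P3)] Let $q_0,\dots,q_k,b$ be a collider path, with $q_0\sto b$ if $k=0$. If $c$
 is non-adjacent to $q_0$ and $q_i\pd c$ for all $i\ge1$, then $q_i\to c$ for all
 $i\ge1$, and $b\cts c$ is impossible. Indeed, \R1 excludes a circle at the second node
 of the path, and \R4 then excludes one at each later node in turn.
\end{compactitem}

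\subsection{POSSIBLY DIRECTED PATHS}

For triangles, the next lemma is due to \citet[Lemma~4.1]{Ali2005}, following
\citet{Meek1995}; for longer paths see \citet{MaCo2015}.

\begin{lemma}\label{lem:trans}
If $u$ and $v$ are adjacent and there is a p.d.\ walk from $u$ to $v$, then $u\pd v$.
\end{lemma}
\begin{proof}
We first exclude triangles $a\sto b\pd c\pd a$. Order the arrowheads by the time at which
FCI placed them. In the notation of \R4, the arrowhead at $c$ fits the \R2 pattern
$b\sto q_k\to c$, and once $c\sto b$ is placed, $q_k\sto b$ fits the pattern
$q_k\to c\sto b$. We attribute these two to \R2, which leaves only $c\sto b$ to \R4.

Take a triangle $a\sto b\pd c\pd a$ with $a\sto b$ as early as possible. By (P1), neither
$b\to c$ nor $c\to a$, so $b\cts c\cts a$. By minimality:
\begin{center}
($\dagger$)\quad if $u\sto v$ is earlier than $a\sto b$, $v\pd c$, and $u,c$ are adjacent,
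then $u\sto c$.
\end{center}
When $v\cts c$, the adjacency is automatic by \R1. Consider the rule that placed
$a\sto b$.

\emph{Rule \R0}, from an unshielded $a\sto b\ots d$. By \R1, $d$ is adjacent to $c$. So
(P2) gives $c\sto b$, a contradiction.

\emph{Rule \R1}, from an unshielded $d\sto a\to b$. By (P1), $c\sto a$ would give
$c\sto b$, and $b\sto c$ would give $a\sto c$. So $a\ctc c\ctc b$. Now ($\dagger$) gives
$d\sto c\ctc b$, contrary to \R1.

\emph{Rule \R2}, from $a\to d\sto b$ or $a\sto d\to b$. By ($\dagger$), $d\sto c$. In the
first case (P1) gives $a\sto c$. In the second, $d\pd c$ gives $a\sto c$ by ($\dagger$),
while $c\sto d$ gives $c\sto b$ by (P1). All of these are contradictions.

\emph{Rule \R3}, from an unshielded $d\sto b\ots e$, where $d,a,e$ is a non-collider. By
($\dagger$), $d\sto c\ots e$. So (P2) gives $a\sto c$, a contradiction.

\emph{Rule \R4}, from a discriminating path $q_0,\dots,q_k,b,a$. As $c\cts a$, the node
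$c$ is not on this path. No $i\ge1$ has $c\sto q_i$, since \R4 would then apply to
$q_0,\dots,q_i,c,a$. If some $q_i$ is non-adjacent to $c$, take the last one; then (P3)
for $q_i,\dots,q_k,b$ contradicts $b\cts c$. Otherwise $q_0\sto q_1\pd c$ and ($\dagger$)
give $q_0\sto c\cts a$, contrary to \R1.

Now take a shortest p.d.\ path $v_1,\dots,v_n$ with $v_n\sto v_1$, so $n\ge4$, and put
$v_0=v_n$. The path is not directed, because $\cM$ is ancestral. For the first $i\ge1$
with $v_i\cts v_{i+1}$ we have $v_{i-1}\sto v_i$, so $v_{i-1}$ and $v_{i+1}$ are adjacent
by \R1. The triangle case gives $v_n\sto v_2$ if $i=1$, and $v_{i-1}\pd v_{i+1}$ if
$i>1$. Dropping $v_i$ leaves a shorter counterexample.
\end{proof}

It follows that a shortest p.d.\ path between two nodes, within any given node set, is
chordless, and that all edges of a closed p.d.\ walk are $\ctc$. We also obtain:
\begin{compactitem}
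\item[(P4)] If a p.d.\ path from $u$ to $v$ and an edge between $u$ and $v$ form a hole,
 then $u\to v$. Indeed, $u\pd v$ by the lemma, $v\pd u$ would contradict
 \eqref{eq:nohole}, and \R9 excludes $u\cto v$.
\end{compactitem}

\subsection{ELIMINATION ORDERS}

We now come to the central construction.

\begin{definition}
A node $u\in A\subseteq V$ is a \emph{possible sink} of $A$ if it has no child in $A$ and
the nodes $v\in A$ with $u\pd v$ form a clique. A total order $\prec$ on $V$ is an
\emph{elimination order} if each $u$ is a possible sink of $\{v:v\preceq u\}$. The graph
$\cH_\prec$ arises from $\cP$ by replacing the circle at $u$ on each edge $u\cts v$ by a
tail if $u\prec v$, and by an arrowhead if $v\prec u$.
\end{definition}

For example, let $\cP$ consist of $a\ctc b\ctc c$ and of edges $\cto$ from each of
$a,b,c$ to $y$. Then $y\prec a\prec b\prec c$ is an elimination order, and $\cH_\prec$
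has $a\to b\to c$ and three bidirected edges at $y$.

A node with no $\cM$-child in $A$ is a collider in $\cM$ between any two of its neighbors
in $A$. So by Lemma~\ref{lem:sound},
\begin{equation}\label{eq:sink}
 \text{a node of $A$ with no $\cM$-child in $A$ is a possible sink of $A$.}
\end{equation}
Hence every non-empty set has a possible sink. Removing possible sinks one at a time, in
any way, therefore exhausts $V$ and lists an elimination order from the top down.

The next proof locates discriminating paths on a shortest collider path, as in
\citet{Ali2009}; see also \citet{VP2024}.

\begin{proposition}\label{prop:order}
Let $\cH$ be $\cM$, or $\cH_\prec$ for an elimination order $\prec$. Then $\cH$ is a
completion of $\cP$, and links the same pairs through each set as $\cP$ does.
Consequently, $\cH_\prec$ is equivalent to $\cG$.
\end{proposition}
\begin{proof}
We check that $\cH_\prec$ is a completion. Its edges are directed or bidirected, and all
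directed edges increase in $\prec$. Suppose it has $u\sto v$ and a directed path from $v$
to $u$. Then $v\prec u$, so the arrowhead was already in $\cP$, contrary to
Lemma~\ref{lem:trans}. A new unshielded collider $a,u,c$ would, by \R1, come from
$a\stc u\cts c$. Then $a,c\prec u$, contrary to the clique condition at $u$.

Every link of $\cP$ is a link of $\cH$. Conversely, let $v_0,\dots,v_n$ be a shortest
collider walk of $\cH$ with given ends and with inner nodes in a given set. It is a path,
and in $\cH$ \emph{every chord is directed out of an inner node}, since any other chord
would shorten it. Call an inner node \emph{hidden} if it is not a collider on this path
in $\cP$. It suffices to show that no node is hidden, so suppose otherwise.

The two neighbors of a hidden node $v_i$ are adjacent, as $\cH$ is a completion. Call
$v_i$ \emph{forward} if $v_{i-1}\to v_{i+1}$ in $\cH$, and \emph{backward} otherwise. Let
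$v_i$ be forward, and take the largest $k<i$ such that $v_k$ is not an $\cH$-parent of
$v_{i+1}$. By the chord property $k$ exists, and by that property and \eqref{eq:arrow},
$v_k$ is non-adjacent to $v_{i+1}$. If none of $v_{k+1},\dots,v_{i-1}$ were hidden, (P3)
would give $v_{i-1}\to v_{i+1}\sto v_i$ in $\cP$, and by (P1) $v_i$ would not be hidden.
So there is a nearest hidden node $v_h$ before $v_i$, and $v_h,\dots,v_{i-1}$ are all
$\cH$-parents of $v_{i+1}$. The mirror statement holds for backward nodes.

Thus the first hidden node is backward and the last is forward. Choose successive hidden
nodes $v_h,v_i$, with $h<i$, such that $v_h$ is backward and $v_i$ is forward. With
$s=v_{h-1}$ and $t=v_{i+1}$,
\[
 v_h,\dots,v_{i-1}\to t\qquad\text{and}\qquad v_{h+1},\dots,v_i\to s\qquad\text{in }\cH .
\]
If $\cH=\cM$, the subpath from $s$ to $t$ is inducing, so by Proposition~\ref{prop:M} a
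chord joins its ends, say $s\to t$. Then $v_i\to s\to t\sto v_i$, which is not ancestral.

Let $\cH=\cH_\prec$. As $v_h$ is hidden, $v_h\pd s$ or $v_h\pd v_{h+1}\pd s$, so
$v_h\pd s$ by Lemma~\ref{lem:trans}. The arrowhead $s\sto v_h$ of $\cH$ therefore comes
from a circle, and $s\prec v_h$. Likewise $t\prec v_i$. This gives
$s\prec v_h\prec t\prec v_i\prec s$, which is absurd.

The last assertion follows from Lemma~\ref{lem:links} and Proposition~\ref{prop:M}.
\end{proof}

\subsection{GREEDY ELIMINATION}

Fix a node $y$. Starting from $V$, remove possible sinks other than $y$ for as long as
there are any, and call the remaining set $A_y$. By \eqref{eq:sink}, each node of
$A_y\setminus\{y\}$ has an $\cM$-child in $A_y$. Hence
\begin{equation}\label{eq:anc}
 A_y\subseteq\an_\cM(y).
\end{equation}

\begin{proposition}\label{prop:greedy}
Every neighbor $x$ of $y$ in $A_y$ has $x\to y$ in $\cP$.
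\end{proposition}
\begin{proof}
We work inside $A_y$. By \eqref{eq:anc}, each neighbor of $y$ lies in
$T=\{p:p\to y\}$ or in $B=\{x:x\cts y\}$. Suppose that $B\ne\emptyset$. Let
$S\supseteq B$ be the set of nodes reached from $B$ by p.d.\ walks that avoid
$T\cup\{y\}$. We will find a possible sink of $A_y$ in $S$, which is a contradiction.
Note that the nodes of $S\setminus B$ are non-adjacent to $y$, and that each of them is
reached from some $x\in B$ by a p.d.\ walk that stays in $S\setminus B$ after $x$. The
rules give three facts.

(a) \emph{No $x\in B$ has uncovered p.d.\ paths to two nodes of $T$ with non-adjacent
second nodes.} Otherwise Lemma~\ref{lem:trans} would exclude $y\pd x$, so $x\cto y$, and
\R{10} would apply.

(b) \emph{If $x\pd w_1\pd\dots\pd w_m\pd p$ with $x\in B$, $m\ge1$, all
$w_i\in S\setminus B$, and $p\in T$, then $x\pd p$ and $p\pd w_m$.} Take a shortest p.d.\
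path from $x$ to $p$ within these nodes. If it had an inner node, it would form a hole
with $y$, and (P4) would give $x\to y$. So $x\pd p$. If $w_m\sto p$, then
Lemma~\ref{lem:trans} excludes $p\pd x$. Then $w_m,p,x,y$ is discriminating for $x$, and
\R4 would apply.

(c) \emph{No $u\in S$ has a child in $T\cup\{y\}$.} The child is not $y$, as $u\notin T$.
A child in $T$ is excluded by (P1) and \R8 if $u\in B$, and by (b) otherwise.

Let $K$ be a strongly connected component of the directed graph $(S,\pd)$ from which no
other component can be reached. Let $C$ be the set of nodes $c\notin K$ such that
$u\pd c$ for some $u\in K$. Then $C\subseteq T\cup\{y\}$. For $u\in K$,
Lemma~\ref{lem:trans} shows that the nodes $v$ with $u\pd v$ are exactly the neighbors of
$u$ in $K\cup C$. So all edges within $K$ are $\ctc$, and by (c) no node of $K$ has a
child. It therefore suffices to find a node of $K$ that is simplicial in $K\cup C$.
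Dirac's lemma provides one if $C$ is a clique and $K\cup C$ has no hole.

If this fails, there is a sequence
\[
 c,u_1,\dots,u_k,c'\qquad(k\ge1,\quad u_i\in K,\quad c,c'\in C)
\]
that is a chordless path or runs around a hole, possibly with $c=c'$. Indeed, two
non-adjacent nodes of $C$ are joined by a shortest path through $K$. If instead $C$ is a
clique, then by \eqref{eq:nohole} a hole meets $C$, in one node or in two consecutive
ones.

If $c=c'$ or $c'\pd c$, then (P4) gives $u_1\to c$, although $u_1$ has no child. By
symmetry, $c\pd c'$ is impossible too. In particular, $c$ and $c'$ are distinct nodes of
$T$. By (a), no $u_i$ lies in $B$. Hence some $x\in B$ reaches both $u_1$ and $u_k$
through $S\setminus B$, and (b) gives $x\pd c$, $x\pd c'$ and $c\pd u_1$. By (a), $c$ and
$c'$ are adjacent. But $c\pd u_1\pd\dots\pd u_k\pd c'$, so Lemma~\ref{lem:trans} gives
$c\pd c'$, which we have excluded.
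\end{proof}

In words: greedy elimination removes every neighbor of $y$ except its parents in $\cP$.

\subsection{SOUNDNESS AND COMPLETENESS}

We can now prove the theorem. Part (i) spells out what Mooij and Claassen call ``$\cP$
contains $\cG$''. Parts (ii) and (iii) are statements about edge marks, so they concern
adjacent nodes.

\begin{theorem}[\citealp{MC2020}]\label{thm:main}
Let $\cG$ be any DMG and $\cP=\FCI(\IM(\cG))$. FCI is
\begin{compactenum}[(i)]
\item \emph{sound}: distinct nodes are adjacent in $\cP$ iff an inducing path joins them
 in $\cG$; $i\sto j$ in $\cP$ implies $j\notin\an_\cG(i)$; and $i\to j$ in $\cP$ implies
 $i\in\an_\cG(j)$;
\item \emph{arrowhead complete}: if $i,j$ are adjacent in $\cP$ and
 $i\notin\an_{\tilde\cG}(j)$ for every DMG $\tilde\cG$ equivalent to $\cG$, then
 $i\ots j$ in $\cP$;
\item \emph{tail complete}: if $i,j$ are adjacent in $\cP$ and $i\in\an_{\tilde\cG}(j)$
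 for every DMG $\tilde\cG$ equivalent to $\cG$, then $i\to j$ in $\cP$;
\item \emph{Markov complete}: a DMG $\cG'$ is equivalent to $\cG$ iff
 $\FCI(\IM(\cG'))=\cP$.
\end{compactenum}
\end{theorem}
\begin{proof}
(i) Lemma~\ref{lem:active}(ii) gives the adjacencies. By Lemma~\ref{lem:sound}, $i\to j$
in $\cP$ implies $i<j$, so $i\in\an_\cG(j)$. For arrowheads we vary the order inside the
components, as Mooij and Claassen do. If $i,j$ are adjacent and $j\in\an_\cG(i)$, give
$j$ the lowest number. Then $j\to i$ in $\cM$, so $\cP$ does not have $i\sto j$.

(ii), (iii) Suppose that the edge between $x$ and $y$ has a circle at either end. By
Proposition~\ref{prop:greedy}, $x\notin A_y$. Continuing the removals inside $A_y$ thus
gives an elimination order with $y\prec x$, and $\cH_\prec$ is equivalent to $\cG$ by
Proposition~\ref{prop:order}. In $\cH_\prec$, the node $x$ is not an ancestor of $y$, and
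if the circle is at $y$, then $y\to x$.

Now let $i\cts j$. Taking $y=i$ gives an equivalent graph in which $i$ is an ancestor of
$j$, and taking $y=j$ gives one in which it is not. So under the hypothesis of (ii) or
(iii) the mark at $i$ is not a circle, and by (i) it is the mark claimed.

(iv) Equivalent graphs give FCI the same input. Conversely, suppose that the outputs
agree, and let $\cM'$ be obtained from $\cG'$ by Definition~\ref{def:M}. By
Proposition~\ref{prop:order}, both $\cM$ and $\cM'$ have the same links as $\cP$. They
are equivalent by Lemma~\ref{lem:links}, and hence so are $\cG$ and $\cG'$ by
Proposition~\ref{prop:M}.
\end{proof}

\section{DISCUSSION AND CONCLUSION}

All three completeness properties of FCI have come from the same source: the output $\cP$
has the same links as $\cM$ and as each $\cH_\prec$. Since the graphs $\cH_\prec$ are
ancestral, the argument also reproves the acyclic completeness theorem of
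\citet{Zhang2008} in the absence of selection bias. It further identifies the invariant
ancestors of a node, whether or not they are adjacent to it.

\begin{corollary}
A node $x$ is an ancestor of $y$ in every DMG equivalent to $\cG$ iff $x\in A_y$.
\end{corollary}
\begin{proof}
The set $A_y$ is computed from $\cP$ alone, so \eqref{eq:anc} gives
$A_y\subseteq\an_{\tilde\cG}(y)$ for every equivalent $\tilde\cG$. If $x\notin A_y$, there
is an elimination order with $y\prec x$, and $x$ is not an ancestor of $y$ in $\cH_\prec$.
\end{proof}

Like the theorem of Mooij and Claassen, our proof excludes selection bias, which Zhang's
acyclic theorem allows. In that setting a set of nodes need not have a possible sink, and
we leave open whether elimination orders can be adapted to it.

\end{document}
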